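\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\vv}{\mathbf v}
\newcommand{\nn}{\mathbf n}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Quartic polynomials and binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an unconditional local--global principle for the integers $n$ such that $n-\theta$ is a rational multiple of $\omega_1^2-d\omega_2^2$ with $\omega_1,\omega_2\in\Z[\theta]$, where $\theta$ is an algebraic integer of degree four and $d$ is an odd fundamental discriminant. As a consequence, if $\ell>400$ is a prime with $\ell\equiv3\pmod 4$, then every irreducible monic quartic $P\in\Z[x]$ that takes an odd value satisfies
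\[
\#\{1\le n\le X:\ P(n)=y^2+\ell z^2\text{ for some }y,z\in\Z\}\gg\log X.
\]
For sums of two squares we obtain the same bound under congruence conditions that hold for three eighths of all monic quartics. The proof combines conics on a Ch\^atelet surface, the $p$-adic behaviour of a Pell equation and a weak form of Artin's primitive root conjecture.
\end{abstract}

\keywords{Quartic polynomials, binary quadratic forms, sums of two squares, Ch\^atelet surface, strong approximation}
\subjclass[2020]{11D25, 11E16, 11G35, 11N32, 14G12}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the existence of integer points on the surface $\phi(y,z)=P(x)$, where $\phi$ is a binary quadratic form and
\[
P(x)=x^4+a_3x^3+a_2x^2+a_1x+a_0\in\Z[x]
\]
is irreducible over $\Q$. The letter $P$ always denotes such a polynomial, and $\theta$ is one of its roots. Write $B_{P,\phi}(X)$ for the set of integers $1\le n\le X$ such that $\phi$ represents $P(n)$ over $\Z$.

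\begin{thm}\label{thm:forms}
Let $d\equiv1\pmod 4$, where $|d|$ is a prime greater than $400$. Let $\phi$ be a primitive integral binary quadratic form of discriminant $d$ or $4d$ which is not negative definite. Then every irreducible monic quartic $P$ that takes an odd value satisfies
\[
\#B_{P,\phi}(X)\gg\log X.
\]
\end{thm}

Here and below $X$ is large, and implied constants may depend on everything except $X$.

Iyer \cite{Iyer} treats cubic polynomials by solving $q(n-\theta)=\omega_1^2+\omega_2^2$ in the ring generated by a root. Behind Theorem \ref{thm:forms} lies a local--global principle for the corresponding equation in degree four,
\begin{equation}\label{eq:main}
q(n-\theta)=\omega_1^2-d\omega_2^2,\qquad q\in\Z\setminus\{0\},\quad \omega_1,\omega_2\in\Z[\theta].
\end{equation}
From now on $d$ is the discriminant of a quadratic field $L$, and the words \emph{split} and \emph{inert} refer to $L$. Multiplying the four conjugates of \eqref{eq:main} shows that $P(n)$ is a norm from $L$ whenever \eqref{eq:main} is soluble.

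\begin{thm}\label{thm:localglobal}
Suppose that $d$ is odd. Let $k$ be a positive multiple of $2d$, and let $n_0$ be an integer such that every common prime factor of $k$ and $P(n_0)$ is split. Assume that
\begin{equation}\label{eq:cond}
n_0-\theta\in\F_p^\times\cdot\big((\Z[\theta]/p\Z[\theta])^\times\big)^2\qquad\text{for every prime }p\mid d.
\end{equation}
Then \eqref{eq:main} is soluble for $\gg\log X$ integers $1\le n\le X$ with $n\equiv n_0\pmod k$.

Conversely, if $d$ is coprime to the discriminant of $P$ and \eqref{eq:cond} fails, then \eqref{eq:main} is soluble for no $n\equiv n_0\pmod k$.
\end{thm}

When $2$ ramifies in $L$ our local analysis is incomplete. For sums of two squares it gives the following.

\begin{thm}\label{thm:twosquares}
Suppose that one of the following holds:
\begin{enumerate}
\item $a_3$ is even and $a_1$ is odd;
\item $a_3$ is odd, $a_1$ is even and $P(0)\equiv1\pmod 4$;
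\item $a_3$ and $a_1$ are odd and $P(1)\equiv1\pmod 4$.
\end{enumerate}
Let $k\ge1$ be odd and let $\gcd(P(n_0),k)=1$. Then $P(n)$ is a sum of two squares for $\gg\log X$ integers $1\le n\le X$ with $n\equiv n_0\pmod k$.
\end{thm}

For quadratic polynomials, lower bounds of the expected order $X(\log X)^{-1/2}$ are due to Friedlander and Iwaniec \cite{FI}. For a class of irreducible monic cubics, Iyer \cite{Iyer} shows that at least $X^{1/3-o(1)}$ of the first $X$ values are sums of two squares. Hooley \cite{Hooley} proved that any three shifts $n+h_i$ are simultaneously sums of two squares infinitely often. Freiberg \cite{Freiberg} records that for four shifts this is known only in special cases. Theorem \ref{thm:localglobal} is a statement of the same kind for four conjugate algebraic shifts.

In degree four the \emph{rational} points of our surface are understood through the work of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSSD}. For integer points, the local--global theorems of Gundlach \cite{Gundlach} and Mitankin \cite{Mitankin} assume Schinzel's hypothesis, and Berg \cite{Berg} studies obstructions. Skorobogatov and Sofos \cite{SS} prove a form of Schinzel's hypothesis for almost all polynomials, which does not apply to a given one. Closest to our work is that of Grechuk and Agbanwa \cite{GA}. Their tangent construction produces infinitely many solutions for a given quartic once a search has found a suitable starting solution, but the search need not succeed. Our task is to prove that a first solution exists. We know of no earlier unconditional result that gives the conclusion of Theorem \ref{thm:forms} for even one irreducible form $\phi$.

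In outline, we work with a two-parameter family of conics on the surface, each with two rational points at infinity. On such a conic
\[
x=u+\frac{1}{4F^2}\Big(t+\frac{\Delta}{t}-2B\Big),\qquad t\in\Q^\times,
\]
so an integer point amounts to a divisor $t$ of $\Delta$ in a prescribed class modulo $F$. A given conic has no reason to contain one. However, a Pell equation lets us move the conic so that $F$ stays fixed while $\Delta$ becomes divisible by arbitrarily high powers of six chosen primes. It then suffices that the required class lie in the group generated by these primes, and we arrange this by the method of Gupta and Murty \cite{GM}. Pell equations are a standard way to propagate integer points (see \cite{Beukers,GA}), and primitive roots are used in a related way in \cite{CW,HM}.

The local input is the following notion. Call $n\in\Q_p$ \emph{tangential} if there is an identity
\begin{equation}\label{eq:tang}
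P(x)=U(x)^2-dV(x)^2+\tau(x-n)\Lambda(x)^2
\end{equation}
with $\tau\in\Q_p$ and $U,V,\Lambda\in\Q_p[x]$, where $U$ is a monic quadratic, $V$ and $\Lambda$ are non-zero of degree at most one, and $U$ is coprime to $V$.

\begin{lem}\label{lem:local}
Let $p$ be a prime.
\begin{enumerate}
\item[(a)] If $p$ is split, then every $n\in\Q_p$ is tangential, and one may take $\Lambda=x-u$ for any $u\ne n$ in $\Q_p$.
\item[(b)] If $p$ is inert, then every $n\in\Z_p$ with $p\nmid P(n)$ is tangential.
\item[(c)] If $n-\theta=c\xi^2$ with $n\in\Q_p$, $c\in\Q_p^\times$ and $\xi\in\Q(\theta)\otimes\Q_p$, then $n$ is a limit of tangential elements.
\item[(d)] If $p\nmid 2d$, then some $n\in\Z_p$ is tangential, with $\Lambda=1$, $\tau\in\Z_p^\times$ and $U,V\in\Z_p[x]$. If also $p\ge5$, one may take $U$ and $V$ coprime modulo $p$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:two}
If $d=-4$ and $P$ satisfies one of the conditions of Theorem \ref{thm:twosquares}, then some $n\in\Z_2$ is tangential.
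\end{lem}

The main step is the passage from local to global, which holds for every $d$.

\begin{lem}\label{lem:global}
Let $\Sigma_0$ be a finite set of primes containing those dividing $2d$. For each $p\in\Sigma_0$ let $\cU_p\subset\Z_p$ be an open set containing a tangential element. Then there are $\gg\log X$ integers $1\le n\le X$ which lie in every $\cU_p$ and for which \eqref{eq:main} is soluble.
\end{lem}

The three theorems are deduced from these lemmas in Section \ref{sec:theorems}.

\section{Proof of Lemma \ref{lem:local}}

(a) Regard $\tau^{-1}P(x)-(x-n)(x-u)^2$ as a binary quartic form depending on $\tau^{-1}$. At $\tau^{-1}=0$ it has simple zeros at $n$ and $\infty$. Hence, for $|\tau|_p$ large, the monic quartic $P-\tau(x-n)(x-u)^2$ has two simple roots in $\Q_p$. It is therefore a product of two coprime monic quadratics. As $\sqrt d\in\Q_p$, we may write these as $U\pm V\sqrt d$.

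(b) After a translation we have $n=0$ and $a_0\in\Z_p^\times$. We take $\Lambda=1$ and $U+V\sqrt d=x^2+\alpha x+\beta$, with $\alpha,\beta\in\Q_p(\sqrt d)$. Then \eqref{eq:tang} holds for some $\tau$ exactly when
\begin{equation}\label{eq:alphabeta}
\Tr\alpha=a_3,\qquad \Nm\alpha+\Tr\beta=a_2,\qquad \Nm\beta=a_0.
\end{equation}
If $U$ and $V$ are not coprime, then $P-\tau x$ has a repeated root. This happens for finitely many $\tau$, each of which comes from finitely many pairs $(\alpha,\beta)$. So it suffices to find infinitely many solutions of \eqref{eq:alphabeta}.

Suppose that $p$ is odd. Put $\alpha=a_3/2+s\sqrt d$, $\beta=y+z\sqrt d$ and $c=a_2-a_3^2/4$. Then \eqref{eq:alphabeta} reduces to $2y=c+ds^2$ and
\[
4dz^2=(c+ds^2)^2-4a_0.
\]
By Hensel's lemma it is enough to find a smooth $\F_p$-point on this affine curve. The two points at infinity of its smooth projective model are not defined over $\F_p$, because $d$ is a non-residue. If $c^2\not\equiv4a_0\pmod p$, the curve is smooth of genus one, and the model has an $\F_p$-point by Hasse's bound. If $c^2\equiv4a_0\pmod p$, the curve is geometrically irreducible of genus zero, with a single node. The model then has $p+1\ge4$ points, at most two of which lie above the node.

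Suppose that $p=2$, so that $\Q_2(\sqrt d)$ is the unramified quadratic extension. It contains an element with any prescribed odd trace and odd norm, since $x^2+x+1$ is irreducible modulo $2$. If $a_3$ is even, take $\alpha=a_3/2+s\sqrt d$ with any $s\in\Z_2$ for which $a_2-\Nm\alpha$ is odd. A suitable $\beta$ then exists. If $a_3$ is odd, take any of the infinitely many $\beta$ of norm $a_0$, and multiply it by a cube root of unity so that $a_2-\Tr\beta$ is odd. A suitable $\alpha$ then exists.

(c) By linear algebra there are $\Lambda\ne0$ of degree at most one and $g$ of degree at most two with $\Lambda(\theta)\xi=g(\theta)$. If $g_2$ is the coefficient of $x^2$ in $g$, then
\[
cg(x)^2+(x-n)\Lambda(x)^2=cg_2^2P(x).
\]
The left side is non-zero, since its second term has odd degree. So $g_2\ne0$, and $P=U^2+\tau(x-n)\Lambda^2$ with $U=g/g_2$ and $\tau\neq0$. As $P$ is squarefree, $U$ and $\Lambda$ are coprime. Taking $V=\epsilon\Lambda$ shows that $n-d\epsilon^2/\tau$ is tangential for every $\epsilon\in\Q_p^\times$.

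(d) Take $U=x^2+a_3x/2+y$ and $V=x+z$, where $2y=a_2-a_3^2/4+d$ and $z\in\Z_p$. Then $P-U^2+dV^2\in\Z_p[x]$ has degree at most one, and its coefficient of $x$ is $\tau=a_1-a_3y+2dz$. Choose $z$ so that $\tau$ is a unit and $U(-z)\ne0$. If $p\ge5$ we can make $U(-z)$ a unit too, as at most three classes modulo $p$ are excluded. \qed

\section{Proof of Lemma \ref{lem:two}}

Write $W=2V$, so that $U^2-dV^2=U^2+W^2$.

In case (1), choose $s\in\{1,2\}$ so that $y=(a_2-a_3^2/4-s^2)/2$ is an integer. Put $U=x^2+a_3x/2+y$ and $W=sx+z$, with $z\in\Z$ chosen so that $U$ and $W$ are coprime. Then $P-U^2-W^2\in\Z[x]$ is linear with odd leading coefficient $a_1-a_3y-2sz$. Its root lies in $\Z_2$ and is tangential, with $\Lambda=1$.

In case (2), write $a_0=y^2+z^2$ with $y\in\{0,2\}$ and $z\in\Z_2^\times$. Put $s=a_1/(2z)$, $U=x^2+y$ and $W=sx+z$. These polynomials are coprime because $z^2+ys^2$ is odd. We have
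\[
P-U^2-W^2=x^2(a_3x+a_2-2y-s^2).
\]
The root of the last factor lies in $\Z_2$ and is tangential, with $\Lambda=x$.

In case (3), the polynomial $P(x+1)$ falls under case (2). \qed

\section{Proof of Lemma \ref{lem:global}}

We first describe the conics. Let $u$ be an element of $\Q$ or $\Q_p$ with $D=P(u)\ne0$. Put $h=x-u$ and write
\[
P(x)=D+P_1h+P_2h^2+P_3h^3+h^4.
\]
A \emph{datum over $u$} is a pair $(\vv,t)$, with $\vv=(Y,M,F)$, such that
\begin{equation}\label{eq:cone}
Y^2-DM^2=dF^2,\qquad MFt\ne0.
\end{equation}
Given a datum, define
\begin{gather*}
G=M\Big(D+\frac{P_1h}{2}\Big)+Yh^2,\qquad B=\frac Md\,(P_1Y-DP_3M),\\
C=\frac Md\Big(2DY+\Big(\frac{P_1^2}{4}-DP_2\Big)M\Big).
\end{gather*}
Expanding $G^2$ gives
\begin{equation}\label{eq:conic}
DM^2P(x)=G^2-dh^2(F^2h^2+Bh+C).
\end{equation}
This is the tangent identity of \cite{GA}, with the additional term $Yh^2$ in $G$. The \emph{value} of the datum is
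\begin{equation}\label{eq:value}
\nn(\vv,t)=u+\frac{(B-t)^2}{4F^2t}-\frac Ct.
\end{equation}
It is unchanged when $(\vv,t)$ is replaced by $(c\vv,c^2t)$. With $w=(B-t)/(2F)$, the value is the unique $n$ for which
\begin{equation}\label{eq:square}
F^2h^2+Bh+C=(Fh+w)^2+t(x-n).
\end{equation}
For a rational datum, putting $x=\theta$ in \eqref{eq:conic} and \eqref{eq:square} gives
\[
t(n-\theta)=\big(F(\theta-u)+w\big)^2-d\Big(\frac{G(\theta)}{d(\theta-u)}\Big)^2.
\]
Clearing denominators, we see that \emph{\eqref{eq:main} is soluble for every integer $n$ that is the value of a rational datum.}

\begin{lem}\label{lem:dictionary}
Every tangential $n\in\Q_p$ is the value of a $p$-adic datum. If \eqref{eq:tang} holds with $\Lambda$ a multiple of $x-u$ and $P(u)\ne0$, then the datum may be taken over this $u$.
\end{lem}

\begin{proof}
Suppose first that $\Lambda=x-u$ and $\tau P(u)V(u)\ne0$. Put
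\begin{equation}\label{eq:dictionary}
Y=U(u),\qquad M=1,\qquad F=-V(u),\qquad t=-D\tau/d.
\end{equation}
Then \eqref{eq:cone} holds. The polynomial $FU+YV$ vanishes at $u$, so it equals $h(Fh+w)$ for some $w$. Multiplying \eqref{eq:tang} by $D=Y^2-dF^2$ gives
\[
DP=(YU+dFV)^2-dh^2\big((Fh+w)^2+t(x-n)\big).
\]
The polynomial $YU+dFV$ takes the value $D$ at $u$, its coefficient of $h^2$ is $Y$, and its square is congruent to $DP$ modulo $h^2$. It therefore equals $G$, and \eqref{eq:square} follows.

We reduce the general case to this one. Since $U$ and $V$ are coprime, the derivative
\[
(\dot U,\dot V)\longmapsto2U\dot U-2dV\dot V,\qquad \deg\dot U,\ \deg\dot V\le1,
\]
of the map $(U,V)\mapsto U^2-dV^2$ is an isomorphism onto the polynomials of degree at most three. By the inverse function theorem we may perturb $\tau$ and $\Lambda$ in \eqref{eq:tang} while keeping $n$ fixed. After rescaling we may thus assume that $\Lambda=x-u$ with $P(u)\neq0$. If $V(u)=0$, comparing the coefficients of $1$, $h$ and $h^3$ gives $D(P_3-\tau)^2=P_1^2$. A further perturbation of $\tau$ alone therefore ensures that $\tau V(u)\ne0$.
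\end{proof}

The same derivative gives a form of Hensel's lemma that we use twice. Let $p\nmid2d$, and let $U,V\in\Z_p[x]$ be as in \eqref{eq:tang} and coprime modulo $p$. Then every monic quartic congruent to $U^2-dV^2$ modulo $p$ equals $\widetilde U^2-d\widetilde V^2$, for a pair $\widetilde U,\widetilde V$ of the same shape congruent to $U,V$.

The next lemma selects the base point $u$. We use \cite[Theorem 8.11]{CTSSD}: if $P$ is an irreducible quartic, the surface $y^2-dz^2=P(x)$ satisfies the Hasse principle and weak approximation. In our case it has points in every completion of $\Q$, since $P$ is monic.

\begin{lem}\label{lem:base}
Let $\Sigma$ be a finite set of primes containing $2,3,5,7$ and the primes dividing $d$ or the discriminant of $P$. For $p\in\Sigma$ let $\Omega_p\subset\Q_p$ be a non-empty open set on which the values of $P$ are non-zero norms from $L\otimes\Q_p$. Then there is $u\in\Q$, lying in every $\Omega_p$, such that
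\begin{enumerate}
\item $P(u)>0$, $P'''(u)>0$, and $P(u)$ is a norm from $L$;
\item $v_p(P(u))\le0$ for every inert $p\notin\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Weak approximation gives $u_1\in\Q$ which lies in every $\Omega_p$ and satisfies (1). Let $\mathcal B$ be the finite set of inert $p\notin\Sigma$ with $v_p(P(u_1))>0$. We may assume that $\mathcal B$ is non-empty. By weak approximation again, there is $u_0\in\Q$ such that $P(u_0)$ is a norm from $L$ and a unit at each $p\in\mathcal B$.

Write $P(u_0)P(u_1)=r^2-ds^2$ with $r,s\in\Q$. Let $g$ be the polynomial of degree at most two with
\[
g(u_0)=P(u_0),\qquad g'(u_0)=P'(u_0)/2,\qquad g(u_1)=r.
\]
Then
\begin{equation}\label{eq:aux}
P(u_0)P(x)=g(x)^2-d(x-u_0)^2Q(x)
\end{equation}
for some $Q\in\Q[x]$ of degree at most two. The curve $\mathcal C:z^2=Q(x)$ has a rational point $A$ with $x=u_1$. At each of its rational points, $P(x)$ is a norm from $L$.

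For inert $p\notin\Sigma$, call a point of $\mathcal C(\Q_p)$ \emph{good} if $v_p(P(x))\le0$. This is an open condition. If $p\notin\mathcal B$, then $A$ is good.

If $p\in\mathcal B$, then $u_0,u_1\in\Z_p$, the difference $u_1-u_0$ is a unit, and $p$ divides $r$ and $s$. So $g,Q\in\Z_p[x]$ and $p\mid Q(u_1)$. Since $p\nmid P'(u_1)$, differentiating \eqref{eq:aux} shows that $p\nmid Q'(u_1)$. Thus $\mathcal C$ is a smooth conic with good reduction at $p$. It has at least $p-1>8$ affine points modulo $p$, and at most $8$ of them have $P(x)\equiv0$. Hence it has a good point.

Finally, for all but finitely many inert $p$ every point is good. Indeed, if $p$ is large and $v_p(P(x))>0$ at a point of $\mathcal C(\Q_p)$, then $x\in\Z_p$ and \eqref{eq:aux} forces $p\mid g(x)$. So $p$ divides the resultant of $P$ and $g$, which is non-zero because $P$ is irreducible.

By weak approximation on $\mathcal C$, there is a rational point which is close to $A$ at infinity and at the primes of $\Sigma$, and is good at the finitely many exceptional primes. We take its $x$-coordinate as $u$.
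\end{proof}

The last ingredient is the argument of Gupta and Murty \cite{GM}, applied in a ray class as in \cite{HM}.

\begin{lem}\label{lem:artin}
Let $R$ be a real quadratic field, and let $N'$ be a positive integer divisible by $4$ and by the primes ramified in $R$. Let $\lambda_*\in\cO_R$ be coprime to $N'$. Suppose that $-\Nm\lambda_*\equiv3\pmod4$, and that $-\Nm\lambda_*\not\equiv1\pmod p$ for every odd prime $p\mid N'$. Let $p_1,\dots,p_5$ be distinct primes. Then there are infinitely many primes $\ell$ such that
\begin{enumerate}
\item $\ell=-\Nm\lambda$ for some $\lambda\in\cO_R$ with $\lambda\equiv\lambda_*\pmod{N'}$;
\item $p_1,\dots,p_5$ generate a subgroup of index at most two in $\F_\ell^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the ray class field of $R$ modulo $N'$ and both real places. It is Galois over $\Q$ and unramified outside $N'$. The ideals $(\lambda)$ with $\lambda\equiv\lambda_*\pmod{N'}$ and $\lambda>0>\overline\lambda$ lie in one ray class. Let $\mathcal K$ be the conjugacy class of its Artin symbol in $\Gal(H/\Q)$. Every prime $\ell\nmid N'$ with Frobenius class $\mathcal K$ satisfies (1). For such $\ell$, the integer $(\ell-1)/2$ is coprime to $N'$.

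The class $\mathcal K$ lies in an abelian subgroup of index two. In this situation the theorem of Murty and Murty \cite{MM} states that, for all $A,\epsilon>0$,
\[
\sum_{\substack{r\le T^{1/2-\epsilon}\\ (r,N')=1}}\ \max_{(a,r)=1}\Big|\pi_{\mathcal K}(T;r,a)-\frac{\#\mathcal K}{[H:\Q]}\frac{\pi(T)}{\varphi(r)}\Big|\ll\frac{T}{(\log T)^A}.
\]
Here $\pi_{\mathcal K}(T;r,a)$ counts the primes $\ell\le T$ of class $\mathcal K$ with $\ell\equiv a\pmod r$. Since $1/5<1/4$, the linear sieve \cite[Chapter 8]{HR} gives $\gg T/(\log T)^2$ primes $\ell\le T$ of class $\mathcal K$ for which all prime factors of $(\ell-1)/2$ exceed $T^{1/5}$.

If (2) fails for such an $\ell\nmid p_1\cdots p_5$, the subgroup has order at most $T^{4/5}$. By the pigeonhole principle, $\ell$ then divides the numerator of a non-zero number
\[
p_1^{e_1}\cdots p_5^{e_5}-1,\qquad |e_j|\le T^{4/25}.
\]
There are $O(T^{4/5})$ such numerators, each with $O(T^{4/25})$ prime factors. So (2) fails for only $O(T^{24/25})$ of our primes.
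\end{proof}

We now prove Lemma \ref{lem:global}. Put $\cU_p=\Z_p$ for $p\notin\Sigma_0$, and call a $p$-adic datum \emph{suitable} if its value lies in $\cU_p$. We need rational data that are suitable at every prime. Suitability is an open condition. It also survives a small change in $u$, since we can keep $Y,M,t$ fixed and solve \eqref{eq:cone} for $F$.

\subsection*{Step 1: two auxiliary primes}
Let $\Sigma$ consist of $\Sigma_0$ and the primes required in Lemma \ref{lem:base}. By Lemmas \ref{lem:local}(d) and \ref{lem:dictionary}, there is a suitable datum at each $p\in\Sigma$, over some $u_p\in\Q_p$. We add two new primes $p'$ and $p''$ to $\Sigma$.

Let $p'$ be a split prime modulo which $P$ has a simple root, and choose $u_{p'}$ with $v_{p'}(P(u_{p'}))=1$. By Lemmas \ref{lem:local}(a) and \ref{lem:dictionary}, there is a suitable datum over $u_{p'}$.

Let $p''$ be an inert prime modulo which $P$ has no root. To see that there are infinitely many of these, take a Sylow $2$-subgroup of the Galois group of $(x^2-d)P(x)$. It moves $\sqrt d$, and it acts transitively on the roots of $P$, through a cyclic, Klein or dihedral group. Each of these three groups is generated by permutations without fixed points. So the Sylow subgroup is generated by elements that fix no root of $P$, and one of them moves $\sqrt d$. Now apply Chebotarev's theorem.

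Modulo $p''$, the polynomial $P$ is squarefree and its irreducible factors have even degree. Hence $P\equiv U^2-dV^2$ with $U,V$ coprime modulo $p''$. Choose an integer $u_{p''}$ with $V(u_{p''})\not\equiv0$. Hensel's lemma gives \eqref{eq:tang} with $\tau=p''$, $n=0$ and $\Lambda=x-u_{p''}$. Then \eqref{eq:dictionary} gives a suitable datum $(\vv,t)$ in which $\vv$ is integral, $F$ is a unit and $v_{p''}(t)=1$. By \eqref{eq:value}, the datum $(\vv,1)$ is suitable as well. Thus for this $(u_{p''},\vv)$, and for all nearby choices, there are suitable data with either value of the Hilbert symbol $(d,t)_{p''}$.

\subsection*{Step 2: the base point}
Apply Lemma \ref{lem:base} to small neighbourhoods of the $u_p$, and fix the resulting $u$. The number $D=P(u)$ is positive and $v_{p'}(D)=1$. So $R=\Q(\sqrt D)$ is a real quadratic field. As $P_3\neq0$, we have
\[
E=P_1^2-DP_3^2\ne0.
\]

There is a suitable datum over $u$ at every prime $p$. For $p\in\Sigma$ this holds by the choice of $u$. For split $p$ it follows from Lemmas \ref{lem:local}(a) and \ref{lem:dictionary}. Now let $p\notin\Sigma$ be inert. If $u\in\Z_p$, then $D$ is a unit by Lemma \ref{lem:base}(2). We can then solve \eqref{eq:cone} in $\Z_p$ with $F=t=1$. If $u\notin\Z_p$, then $1-x/u\equiv1\pmod p$. By Hensel's lemma we may replace $\Lambda=1$ by $\Lambda=1-x/u$ in Lemma \ref{lem:local}(d), and Lemma \ref{lem:dictionary} applies.

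Let $\Sigma_1\supset\Sigma$ be a finite set of primes outside which $u$ is integral and $D,E$ are units. Suppose that $p\notin\Sigma_1$ and that $\vv\in\Z_p^3$ is a primitive solution of \eqref{eq:cone}. Then:
\begin{enumerate}
\item[(A)] if $p\nmid F$, the datum $(\vv,t)$ is suitable whenever $0\le v_p(t)\le v_p(M)$;
\item[(B)] if $p\mid F$, then $B$ is a unit, and $(\vv,t)$ is suitable whenever $t\equiv B\pmod{F\Z_p}$.
\end{enumerate}
Statement (A) follows from \eqref{eq:value}, because $M$ divides $B$ and $C$ in $\Z_p$. In (B), $M$ is a unit and $Y^2\equiv DM^2\pmod p$. Therefore
\[
(P_1Y-DP_3M)(P_1Y+DP_3M)\equiv DEM^2\not\equiv0\pmod p.
\]
So $B$ is a unit, and the rest again follows from \eqref{eq:value}.

\subsection*{Step 3: an initial conic}
Since $D$ is a norm from $L$, the cone $Y^2-DM^2=dF^2$ has a non-zero rational point, and its non-zero points satisfy weak approximation. Choose a rational point $\vv_0=(Y_0,M_0,F_0)$ close to the vectors of the suitable data at the primes of $\Sigma_1$. Then $M_0F_0\ne0$. Let $\Sigma_2\supset\Sigma_1$ be a finite set of primes outside which $\vv_0$ is integral and $M_0,F_0$ are units.

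For every $p\in\Sigma_2$ there is $t_p\in\Q_p^\times$ such that $(\vv_0,t_p)$ is suitable. For $p\in\Sigma_1$ this holds by the choice of $\vv_0$. For the other $p$, rescale $\vv_0$ to be primitive and use (A) or (B). By the freedom at $p''$, we may assume that
\begin{equation}\label{eq:recip}
\prod_{p\in\Sigma_2}(d,t_p)_p=1.
\end{equation}

Put $\eta=Y_0+M_0\sqrt D$, so that $\Nm\eta=dF_0^2$. By continuity there is a positive multiple $N$ of $8d$, whose prime factors are exactly the primes of $\Sigma_2$, with the following property.
\begin{enumerate}
\item[(C)] A datum $(\vv,t)$ is suitable at $p\in\Sigma_2$ whenever $(Y+M\sqrt D)/\eta$, $F/F_0$ and $t/t_p$ all lie in $1+N(\cO_R\otimes\Z_p)$.
\end{enumerate}

\subsection*{Step 4: six split primes}
Let $t_*=\prod_{p\in\Sigma_2}p^{v_p(t_p)}$. By Dirichlet's theorem there is a prime $p_0\notin\Sigma_2$ with
\[
t_*p_0/t_p\in1+N\Z_p\qquad(p\in\Sigma_2).
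\]
These ratios are $p$-adic squares. By \eqref{eq:recip} and Hilbert reciprocity, we get $(d,t_*p_0)_{p_0}=1$. Hence $p_0$ is split.

Next consider
\[
\kappa=2F_0\sqrt d\,(Y_0+F_0\sqrt d)\in L,\qquad \Nm\kappa=-4dF_0^2M_0^2D.
\]
The norm has odd valuation at $p'$, so it is not a square in $L$. Hence $L(\sqrt\kappa)$ is not Galois over $\Q$, and $\kappa$ is not a square in the cyclotomic field $\Q(\zeta_N)\supset L$. By Chebotarev's theorem, $\kappa$ is a non-residue at infinitely many degree one primes of $\Q(\zeta_N)$.

We may therefore choose distinct primes $p_1,\dots,p_5\equiv1\pmod N$, different from $p_0$, and square roots $\sigma_j\in\Z_{p_j}$ of $d$ for $0\le j\le5$, with the following property. The numbers
\[
\kappa_j=2F_0\sigma_j(Y_0+F_0\sigma_j)
\]
are $p_j$-adic units, and $\kappa_1$ is a non-residue modulo $p_1$.

In $\cO_R\otimes\Z_{p_j}=\Z_{p_j}\oplus\Z_{p_j}\sqrt D$ put $\lambda_j=c_j(\overline\eta+\sigma_jF_0)$, where $c_j\in\{1,2\}$ and the bar denotes conjugation in $R$. From $\eta\overline\eta=\sigma_j^2F_0^2$ we find
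\begin{equation}\label{eq:lambda}
\Nm\lambda_j=c_j^2\kappa_j,\qquad \eta\lambda_j^2=2c_j^2dF_0^2(Y_0+\sigma_jF_0)\in\Z_{p_j}^\times.
\end{equation}
As $p_j>3$, we can choose $c_j$ so that $-\Nm\lambda_j\not\equiv1\pmod{p_j}$.

\subsection*{Step 5: the modulus}
Fix a unit $\varepsilon>1$ of $R$, of norm one, with $\varepsilon\equiv1\pmod{Np_0\cdots p_5}$. Let $s_j$ be the largest integer with $\varepsilon\equiv1\pmod{p_j^{s_j}}$. Apply Lemma \ref{lem:artin} with $N'=N\prod_jp_j^{s_j}$. We obtain $\lambda\in\cO_R$ with
\[
\lambda\equiv1\pmod N,\qquad \lambda\equiv\lambda_j\pmod{p_j^{s_j}}\quad(0\le j\le5),
\]
such that $\ell=-\Nm\lambda$ is a prime not dividing $N'$, and $p_1,\dots,p_5$ generate a subgroup of index at most two in $\F_\ell^\times$. Since $p_1\equiv1\pmod4$, quadratic reciprocity gives
\[
\Big(\frac{p_1}{\ell}\Big)=\Big(\frac{\ell}{p_1}\Big)=\Big(\frac{-c_1^2\kappa_1}{p_1}\Big)=-1.
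\]
Thus $p_1,\dots,p_5$ generate all of $\F_\ell^\times$.

\subsection*{Step 6: the Pell equation}
For $\nu\ge0$ define $\vv^{(\nu)}=(Y^{(\nu)},M^{(\nu)},F)$ by
\[
\eta_\nu=Y^{(\nu)}+M^{(\nu)}\sqrt D=\eta\lambda^2\varepsilon^\nu,\qquad F=F_0\Nm\lambda=-F_0\ell.
\]
These vectors satisfy \eqref{eq:cone}, and $F$ does not depend on $\nu$. Let $B^{(\nu)}$ and $C^{(\nu)}$ be the corresponding values of $B$ and $C$.

Let $\Gamma_j$ be the group of norm one elements of $\cO_R\otimes\Z_{p_j}$ that are congruent to $1$ modulo $p_j^{s_j}$. The logarithm identifies $\Gamma_j$ with $p_j^{s_j}\Z_{p_j}\sqrt D$. By the definition of $s_j$, the element $\varepsilon^2$ generates $\Gamma_j$ topologically. By \eqref{eq:lambda}, the quotient $\eta_0/\overline{\eta_0}$ lies in $\Gamma_j$. Hence the congruence
\[
\eta_\nu/\overline{\eta_\nu}=(\eta_0/\overline{\eta_0})\,\varepsilon^{2\nu}\equiv1\pmod{p_j^{\ell}}
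\]
holds for all $\nu$ in some class modulo a power of $p_j$. By the Chinese remainder theorem there is an infinite arithmetic progression of $\nu$ on which
\begin{equation}\label{eq:divisible}
v_{p_j}(M^{(\nu)})\ge\ell\qquad(0\le j\le5).
\end{equation}

Let $\nu$ lie in this progression. The vector $\vv^{(\nu)}$ is primitive at $\ell$, since $\eta_\nu$ is a unit at the prime $(\overline\lambda)$. By (B), $B^{(\nu)}$ is a unit at $\ell$. By Step 5 we can therefore choose exponents $0\le e_j<\ell$ such that
\[
t^{(\nu)}=t_*p_0\,p_1^{e_1}\cdots p_5^{e_5}\equiv B^{(\nu)}\pmod\ell.
\]
The rational datum $(\vv^{(\nu)},t^{(\nu)})$ is suitable at the primes of $\Sigma_2$ by (C). It is suitable at $\ell$ by (B), and at every other prime by (A) and \eqref{eq:divisible}. Its value $n_\nu$ is thus an integer which lies in every $\cU_p$ and for which \eqref{eq:main} is soluble.

As $\nu\to\infty$ we have $|M^{(\nu)}|\asymp\varepsilon^\nu$ and $Y^{(\nu)}/M^{(\nu)}\to\sqrt D$. Since $E\ne0$, it follows that $|B^{(\nu)}|\asymp\varepsilon^{2\nu}$, while $C^{(\nu)}\ll\varepsilon^{2\nu}$. The numbers $t^{(\nu)}$ are positive and belong to a fixed finite set. By \eqref{eq:value}, $n_\nu$ is positive for large $\nu$, and $n_\nu\asymp\varepsilon^{4\nu}$. This gives $\gg\log X$ distinct values in $[1,X]$. \qed

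\section{Proof of Theorems \ref{thm:forms}, \ref{thm:localglobal} and \ref{thm:twosquares}}\label{sec:theorems}

\begin{proof}[Proof of Theorem \ref{thm:localglobal}]
For $p\mid k$ put $\cU_p=n_0+k\Z_p$. If $p\nmid d$, then $n_0$ is tangential by Lemma \ref{lem:local}(a) or (b). If $p\mid d$, then $p$ is odd. So \eqref{eq:cond} and Hensel's lemma give $n_0-\theta=c\xi^2$ with $c\in\Z_p^\times$ and $\xi\in\Z[\theta]\otimes\Z_p$. By Lemma \ref{lem:local}(c), $\cU_p$ contains a tangential element. Lemma \ref{lem:global} now gives the first assertion.

For the converse, suppose that \eqref{eq:main} holds with $n\equiv n_0\pmod k$, and let $p\mid d$. Since $-d$ is a norm from $L$ and $v_p(d)=1$, we may assume that $q$ is a $p$-adic unit, if we allow $\omega_1,\omega_2\in\Q(\theta)$. As $p$ does not divide the discriminant of $P$, the ring $\Z[\theta]\otimes\Z_p$ is a product of unramified discrete valuation rings. In each factor $q(n-\theta)$ is a unit and $d$ is a uniformiser. So $\omega_1$ is a unit and $\omega_2$ is integral. Reducing modulo $p$ gives \eqref{eq:cond}.
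\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Let $p=|d|$, and let $g_1,\dots,g_s$ be the distinct monic irreducible factors of $P$ modulo $p$, so that $s\le4$. Weil's bound gives
\[
\sum_{n\bmod p}\ \prod_{i=1}^s\Big(1+\Big(\frac{g_i(n)}p\Big)\Big)\ge p-\big(4\cdot2^{s-1}-2^s+1\big)\sqrt p\ge p-17\sqrt p>32.
\]
The roots of $P$ contribute at most $32$ to this sum. Hence there is a class $n_0$ modulo $p$ for which every $g_i(n_0)$ is a non-zero square. Now $g_i(n_0)$ is the norm of $n_0-x$ from the field $\F_p[x]/(g_i)$. So $n_0-\theta$ is a non-zero square in each residue field of $\Z[\theta]/p\Z[\theta]$, and hence is the square of a unit of that ring. Thus \eqref{eq:cond} holds.

Let $\mathrm{Cl}$ be the group of proper classes of primitive forms with the discriminant of $\phi$, taken positive definite if $d<0$. By genus theory it has odd order. Its ring class field is therefore linearly disjoint over $L$ from $L(\theta)$, whose degree over $L$ is $2$ or $4$. By Chebotarev's theorem over $L(\theta)$, each class $c\in\mathrm{Cl}$ contains a prime ideal $\mathfrak p_c$ above an odd split prime $p_c$ modulo which $P$ has a root. We may take the $p_c$ to be distinct.

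Choose $n_0$ in the above class modulo $p$ so that $P(n_0)$ is odd and divisible by every $p_c$. Apply Theorem \ref{thm:localglobal} with $k=2p\prod_cp_c$. For each large $n$ so obtained, $P(n)$ is a positive odd integer and a norm from $L$. It is therefore the norm of an integral ideal $\mathfrak a$ prime to $2$, which we may choose to be divisible by every $\overline{\mathfrak p}_c$. The ideals $\mathfrak a\mathfrak p_c\overline{\mathfrak p}_c^{\,-1}$ are integral, have norm $P(n)$, and lie in the classes $[\mathfrak a]c^2$. Since $\mathrm{Cl}$ has odd order, every class occurs. Hence $\phi$ represents $P(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twosquares}]
Take $d=-4$, $\cU_2=\Z_2$, and $\cU_p=n_0+k\Z_p$ for $p\mid k$. These sets contain tangential elements by Lemma \ref{lem:two} and Lemma \ref{lem:local}(a),(b). Now apply Lemma \ref{lem:global}, and recall that an integer which is a norm from $\Q(i)$ is a sum of two integer squares.
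\end{proof}

\section{Further Remarks}

The bound $|d|>400$ serves only to find a class $n_0$ satisfying \eqref{eq:cond}. For a smaller prime $|d|$, Theorem \ref{thm:forms} holds for every $P$ that admits such a class, and this depends only on $P$ modulo $d$.

The integrality of the coefficients of $P$ at a split prime of $\Sigma_0$ is never used. Dividing by the leading coefficient, we see that Theorem \ref{thm:forms} extends to irreducible quartics whose leading coefficient is a product of split primes. Some such restriction is inherent in the method. Our conics have rational points at infinity, and these exist on the surface only when the leading coefficient is a norm from $L$.

Our results fall short of the expected truth in two further ways. First, the order of $\#B_{P,\phi}(X)$ should be $X(\log X)^{-1/2}$ when $L\not\subset\Q(\theta)$, and the use of a Pell equation limits us to $\log X$. Secondly, the conditions of Theorem \ref{thm:twosquares} are sufficient but not necessary. Lemma \ref{lem:global} applies whenever $\Z_2$ contains a tangential element, but we do not prove a full local--global principle for sums of two squares.

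\end{document}
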